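\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{There are no very hard braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vernitski recently found trivial braids that cannot be untangled by Reidemeister moves unless crossings are added first. How many added crossings can be needed? We give a bound that holds for all braids at once.

Every trivial braid word of length $\ell$, on any number of strands, can be untangled through words of length at most $3\ell$. More precisely, if its crossings can be arranged in $d$ layers of commuting crossings, then $2d$ extra crossings suffice. It follows that any two words of length at most $\ell$ for the same braid are connected through words of length at most $7\ell$. Thus the theorems of Tits and Matsumoto on Coxeter groups hold for braid groups up to an absolute constant factor.

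In this last statement the factor cannot be replaced by an additive constant, even one depending on the number of strands. On $17$ strands there are pairs of minimal words for the same braid that cannot be connected, and non-minimal words that cannot be shortened, without adding linearly many crossings.
\end{abstract}

\section{Introduction}

How much more complicated must a braid become before it can be simplified? To make the question precise, we fix the moves. We write $B_n$ for the braid group on $n$ strands, $\sigma_1,\dots,\sigma_{n-1}$ for Artin's generators, and $|w|$ for the length of a braid word $w$. A word is \emph{trivial} if it represents $1$, and \emph{minimal} if no shorter word represents the same braid.

\begin{definition}
The \emph{moves} on a braid word are the following; all exponents are $\pm1$.
\begin{enumerate}
\item The \emph{insertion} or \emph{deletion} of a subword $\sigma_i^{\varepsilon}\sigma_i^{-\varepsilon}$.
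\item The \emph{commutation} $\sigma_i^{\varepsilon}\sigma_j^{\eta}\to\sigma_j^{\eta}\sigma_i^{\varepsilon}$, where $|i-j|\ge2$.
\item The \emph{braid move} $\sigma_i^{\varepsilon}\sigma_j^{\eta}\sigma_i^{\zeta}\to\sigma_j^{\zeta}\sigma_i^{\eta}\sigma_j^{\varepsilon}$, where $|i-j|=1$ and $\eta\in\{\varepsilon,\zeta\}$.
\end{enumerate}
We write $w\sim_L w'$ if some sequence of moves leads from $w$ to $w'$ through words of length at most $L$. To \emph{untangle} a word is to carry it to the empty word $1$.
\end{definition}

Vernitski \cite{Vernitski} showed that on four or more strands there are \emph{hard} trivial words, which cannot be untangled without insertions. He also showed that length-non-increasing moves on a bounded number of strands never suffice in general, and he asked how many extra crossings his examples require. We study this question for arbitrary braids. It has three neighbours in the literature.

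\paragraph{Words in Coxeter groups.}
In a Coxeter group, every word can be brought to a minimal one without ever being lengthened, and all minimal words for an element are connected through minimal words \cite{Tits,Matsumoto}. Equal positive braid words are likewise connected through positive words \cite{Garside}. For general braid words, Property~H of Dehornoy and Godelle \cite{DehornoyGodelle} restricts the moves but not the lengths, and Dehornoy and Wiest \cite{DehornoyWiest} showed that word reversing combined with the braid relations does not keep lengths within a linear bound. Minimal words are understood on three strands \cite{Sabalka}; when the number of strands varies, recognising them is co-NP-complete \cite{PatersonRazborov}.

\paragraph{Diagrams of knots.}
Dynnikov \cite{Dynnikov} proved that a diagram of the unknot with $c$ crossings can be untangled through diagrams with $O(c^2)$ crossings. The general problem of bounding intermediate diagrams is Problem~4 in Lackenby's survey \cite{Lackenby}. Hard unknot diagrams are studied in \cite{BurtonEtAl}, and Lunel, de~Mesmay and Spreer \cite{LunelEtAl} constructed diagrams of split links that need $\Omega(\sqrt c)$ extra crossings.

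\paragraph{Filling length.}
In geometric group theory, the least $L$ with $w\sim_L1$ is known, up to the precise choice of moves, as the \emph{filling length} of $w$. Braid groups are automatic \cite{Epstein}, so a theorem of Gersten (see \cite{GerstenRiley}) bounds it by $C_n|w|$. The constant obtained in this way depends on $n$. Since $n$ can be comparable to $|w|$, this is not a linear bound in the number of crossings, and we know of no earlier linear bound that is independent of $n$.

\paragraph{Our contributions.} This article makes three contributions.
\begin{enumerate}
\item \emph{Tripling the number of crossings always suffices.} By Theorem~\ref{thm:main}, every trivial word $w$, on any number of strands, satisfies $w\sim_{3|w|}1$. The number of extra crossings is in fact at most twice the number of layers of commuting crossings in $w$.
\item \emph{The theorems of Tits and Matsumoto hold up to an absolute factor.} By Theorem~\ref{thm:equal}, any two words of length at most $\ell$ for the same braid are connected through words of length at most $7\ell$.
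\item \emph{A factor is unavoidable, already on $17$ strands.} Theorem~\ref{thm:barrier} gives minimal words that cannot be connected, and non-minimal words that cannot be shortened, without adding linearly many crossings. Hence, for $n\ge17$, the worst-case number of extra crossings needed to connect two equal words of length at most $\ell$ has exact order $\ell$, with both constants independent of $n$.
\end{enumerate}
Sections~\ref{sec:local} and~\ref{sec:sweep} prove the upper bounds, Section~\ref{sec:barrier} proves the lower bound, and Section~\ref{sec:conclusion} lists what we have not settled. No proof depends on a computer.

\section{One strand and one crossing}\label{sec:local}

This section prepares our first contribution. We describe how a single strand can move near a single crossing of two other strands.

\subsection{Paths and ladders}

Fix $n\ge2$. We call the strand that starts in position $1$ the \emph{moving strand}; the other $n-1$ strands form the \emph{background}. The moving strand is \emph{in gap $g$} when it occupies position $g+1$, so that $g$ background strands lie to its left.

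Let $\Gamma$ be the graph with vertices $0,1,\dots,n-1$ and, for $1\le j\le n-1$, two edges $o_j,u_j$ from $j-1$ to $j$. They stand for passing over and under the $j$-th background strand. Edges may be traversed in either direction, and $\bar e$ denotes the reverse of $e$. Put
\[
[o_j]=\sigma_j,\qquad [u_j]=\sigma_j^{-1},\qquad [\bar e]=[e]^{-1},
\]
so that every path $\alpha$ in $\Gamma$ spells a braid word $[\alpha]$. A path is \emph{reduced} if it has no subpath $e\bar e$. The graph $\Gamma$ is a deformation retract of the plane with $n-1$ punctures, whose fundamental group embeds in $B_n$ as the group of pure braids in which only the first strand moves \cite{Artin,FadellNeuwirth}. We use this classical fact in the following form.

\begin{lemma}[Artin]\label{lem:free}
If $\alpha$ is a reduced path from $0$ to $0$ and the word $[\alpha]$ is trivial, then $\alpha$ is empty.
\end{lemma}

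\begin{definition}
A \emph{step} from a braid word $X$ to a braid word $X'$ is a pair of one of the following three kinds, where $e,e'$ are oriented edges of $\Gamma$.
\begin{itemize}
\item[(S1)] A pair $(\varnothing,e')$ such that $X$ can be carried to $X'[e']^{-1}$ by length-preserving moves and at most one insertion.
\item[(S2)] A pair $(e,e')$ such that $[e]^{-1}X$ can be carried to $X'[e']^{-1}$ by length-preserving moves.
\item[(S3)] A pair $(e,\varnothing)$ such that $[e]^{-1}X$ can be carried to $X'$ by length-preserving moves and at most one deletion.
\end{itemize}
A \emph{ladder} from $X_0$ to $X_m$ is a sequence of words $X_0,\dots,X_m$, where $m\ge0$, with a step from each word to the next. We require that, ignoring the symbols $\varnothing$, the first entries of the steps form a path $\alpha$ and the second entries form a path $\alpha'$. These paths are the \emph{left} and \emph{right rails} of the ladder.
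\end{definition}

Thus a step emits a letter to the right, passes a letter from left to right, or absorbs a letter from the left. With $[\varnothing]=1$, every step satisfies $[e]X'=X[e']$ in $B_n$. Hence every ladder satisfies
\begin{equation}\label{eq:ladder}
[\alpha]\,X_m=X_0\,[\alpha']\qquad\text{in }B_n .
\end{equation}

\subsection{The graph of a background crossing}

A \emph{background crossing of index $i$} is a crossing of the $i$-th and $(i+1)$-th background strands, where $1\le i\le n-2$. Suppose first that it is positive, and write $a=\sigma_i$ and $b=\sigma_{i+1}$.

We define a graph $G$ whose vertices are pairs of gaps $(g,g')$. Each vertex carries a word $W(g,g')$, which performs the crossing while taking the moving strand from gap $g$ to gap $g'$. The vertices are the pairs $(g,g)$ with $g<i-1$, carrying the word $b$; the pairs $(g,g)$ with $g>i+1$, carrying the word $a$; and the seven pairs in the table
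\[
\begin{array}{c|ccc}
W(g,g') & g'=i-1 & g'=i & g'=i+1\\ \hline
g=i-1 & b & ba & \\
g=i & ab & aba & ba\\
g=i+1 & & ab & a
\end{array}
\]
For $g\ne i$, the word $W(g,g)$ is the letter by which the crossing is written when the moving strand is in gap $g$. At every vertex,
\begin{equation}\label{eq:cost}
|W(g,g')|=1+\mathbf 1_{g=i}+\mathbf 1_{g'=i}.
\end{equation}

The edges of $G$ and their labels are as follows.
\[
\begin{array}{llll}
\text{label}&\text{from}&\text{to}&\\ \hline
(o_j,o_j)\text{ and }(u_j,u_j)&(j-1,j-1)&(j,j)&j\ne i,i+1\\
(o_i,o_{i+1})&(i-1,i)&(i,i+1)&\\
(u_{i+1},u_i)&(i,i-1)&(i+1,i)&\\ \hline
(u_i,\varnothing)&(i-1,g')&(i,g')&g'=i-1,\ i\\
(o_{i+1},\varnothing)&(i,g')&(i+1,g')&g'=i,\ i+1\\
(\varnothing,o_i)&(g,i-1)&(g,i)&g=i-1,\ i\\
(\varnothing,u_{i+1})&(g,i)&(g,i+1)&g=i,\ i+1
\end{array}
\]
We call the edges in the first three rows \emph{long}, and the other eight \emph{short}. Reversing an edge reverses both entries of its label.

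For a negative crossing we take the mirror image: we invert every letter of every word $W(g,g')$, keeping the order of the letters, and we exchange $o_j$ and $u_j$ in all labels. Inverting all letters takes moves to moves, so the next two lemmas need to be proved only for a positive crossing.

\begin{lemma}\label{lem:steps}
The label of any oriented edge of $G$, from $P$ to $Q$, is a step from $W(P)$ to $W(Q)$.
\end{lemma}

\begin{proof}
For the first row, (S2) is a commutation of $\sigma_j^{\pm1}$ with $b$ if $j\le i-1$, and with $a$ if $j\ge i+2$. For the second row, in its two directions, (S2) is given by the braid moves
\[
a^{-1}\cdot ba\to ba\cdot b^{-1},\qquad a\cdot ba\to ba\cdot b,
\]
and for the third row by
\[
b\cdot ab\to ab\cdot a,\qquad b^{-1}\cdot ab\to ab\cdot a^{-1}.
\]

For the short edges, identify $aba$ with $bab$, which costs only a braid move. In the fourth row $W(Q)$ is the word $a\,W(P)$, and in the fifth $W(P)$ is the word $b\,W(Q)$. As $[u_i]=a^{-1}$ and $[o_{i+1}]=b$, this gives (S3), with no deletion in one direction and one deletion in the other. In the sixth row $W(Q)$ is $W(P)\,a$, and in the seventh $W(P)$ is $W(Q)\,b$. As $[o_i]=a$ and $[u_{i+1}]=b^{-1}$, this gives (S1) in the same way.
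\end{proof}

So every path in $G$ defines a ladder. The point of the construction is that both rails can be kept reduced.

\begin{lemma}[lifting]\label{lem:lift}
Let $\alpha$ be a reduced path in $\Gamma$ from $0$ to $g$, where $g\ne i$. Then there is a path in $G$ from $(0,0)$ to $(g,g)$ whose left rail is $\alpha$ and whose right rail is reduced. If $\alpha$ is empty, this path can be taken empty.
\end{lemma}

\begin{proof}
The short edges form a subgraph $Y$ consisting of two squares, with vertex sets $\{i-1,i\}^2$ and $\{i,i+1\}^2$, which meet in $(i,i)$. Along a shortest path in $Y$ both coordinates are monotone: this is clear within one square, and a shortest path between the squares passes once through $(i,i)$.

Let $I$ be the segment of $\Gamma$ formed by $u_i$ and $o_{i+1}$, and $I'$ the segment formed by $o_i$ and $u_{i+1}$. Each edge of $\Gamma$ outside $I$ is the first entry of exactly one long edge. Each edge outside $I'$ is the second entry of exactly one long edge, and no edge of $I'$ is.

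Write $\alpha=\beta_0e_1\beta_1\cdots e_r\beta_r$, where the $e_k$ are edges outside $I$ and the $\beta_k$ are paths in $I$, possibly empty. Let $E_k$ be the oriented long edge with first entry $e_k$, and let $e'_k$ be its second entry. For $0\le k\le r$, let $P_k$ be the end of $E_k$ and $Q_k$ the start of $E_{k+1}$, with the conventions $P_0=(0,0)$ and $Q_r=(g,g)$. The first coordinates of $P_k$ and $Q_k$ are the ends of $\beta_k$.

A vertex of $G$ with first coordinate $i-1$, $i$ or $i+1$ lies in $Y$, and every other vertex is determined by its first coordinate. So either $P_k=Q_k$, and we join them by the empty path, or both lie in $Y$, and we join them by a shortest path in $Y$. By monotonicity, the left rail of this joining path is a reduced path in $I$ with the same ends as $\beta_k$, and hence equals $\beta_k$. Its right rail is a reduced path $\beta'_k$ in $I'$.

We have obtained a path in $G$ with left rail $\alpha$ and right rail $\beta'_0e'_1\beta'_1\cdots e'_r\beta'_r$. The latter can fail to be reduced only if $e'_{k+1}$ is the reverse of $e'_k$ for some $k$. In that case $E_{k+1}$ is the reverse of $E_k$. Then $P_k=Q_k$, the path $\beta_k$ is empty and $e_{k+1}=\bar e_k$, which is impossible because $\alpha$ is reduced.
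\end{proof}

\begin{example}
Let $n=3$, $i=1$ and $\alpha=o_1u_2$. The lifted path visits the vertices
\[
(0,0),\ (0,1),\ (1,2),\ (1,1),\ (1,0),\ (2,1),\ (2,2),
\]
which carry the words $b,\ ba,\ ba,\ aba,\ ab,\ ab,\ a$. Its right rail is $o_1o_2\bar u_2\bar o_1u_1u_2$. Here \eqref{eq:ladder} is the identity $ab^{-1}\cdot a=b\cdot ab^2a^{-2}b^{-1}$. The rail has become three times as long, but no word of the ladder has more than three letters.
\end{example}

\section{Untangling within three times the length}\label{sec:sweep}

This section establishes our first two contributions. A \emph{layer} is a braid word in which the indices of any two letters differ by at least $2$. The \emph{depth} $d(w)$ is the least $d$ such that commutations turn $w$ into a product of $d$ layers. Clearly $d(w)\le|w|$.

\begin{theorem}\label{thm:main}
Every trivial braid word $w$, on any number of strands, can be untangled through words of length at most $|w|+2d(w)$. In particular, $w\sim_{3|w|}1$.
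\end{theorem}

\paragraph{Strategy.}
As in Artin's combing \cite{Artin}, we pull the strands out one at a time. Combing records the motion of a strand up to time $t$ by a reduced path $\alpha_t$. These paths can be exponentially long, so we cannot afford to write them into the word. Instead we place the moving strand, at each time $t$, at a single point of $\alpha_t$, and we slide all these points along their paths together. The ladders keep the points at neighbouring times close to each other. Sliding many objects simultaneously along one arc is an idea familiar from Hatcher's flow on arc complexes \cite{Hatcher}.

\subsection{The sweep}

Let $w=s_1\cdots s_\ell$ be a nonempty trivial word, written as a product of $d$ layers. A layer contains at most one crossing of the moving strand, and by commutations we make it the last letter of its layer.

Put $s_t^\circ=1$ if $s_t$ is a crossing of the moving strand, and $s_t^\circ=\sigma_{i+1}^{\varepsilon}$ if $s_t$ is a background crossing of index $i$ and sign $\varepsilon$. The word $w^\circ=s_1^\circ\cdots s_\ell^\circ$ is obtained from $w$ by erasing the moving strand and redrawing it as a straight strand on the left. In particular, $w^\circ$ is trivial.

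We construct reduced paths $\alpha_0,\dots,\alpha_\ell$, where $\alpha_t$ runs from $0$ to the gap occupied by the moving strand after $s_1\cdots s_t$. At the same time we construct ladders $\Lambda_t$ from $s_t^\circ$ to $s_t$, with left rail $\alpha_{t-1}$ and right rail $\alpha_t$. The path $\alpha_0$ is empty.
\begin{itemize}
\item If $s_t$ is a background crossing of index $i$, the moving strand is not in gap $i$. We apply Lemma~\ref{lem:lift} to $\alpha_{t-1}$, and take for $\Lambda_t$ the resulting ladder and for $\alpha_t$ its right rail.
\item If $s_t$ is a crossing of the moving strand, then $s_t=[f]$ for an oriented edge $f$ starting at the end of $\alpha_{t-1}$. Let $\alpha_t$ be the reduced form of $\alpha_{t-1}f$, so that either $\alpha_t=\alpha_{t-1}f$ or $\alpha_{t-1}=\alpha_t\bar f$. The ladder $\Lambda_t$ begins with one step $(e,e)$, from $1$ to $1$, for each edge $e$ of the shorter of these two paths. It ends with a step from $1$ to $s_t$, namely $(\varnothing,f)$ in the first case and $(\bar f,\varnothing)$ in the second.
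\end{itemize}
Applying \eqref{eq:ladder} to each ladder gives $w=w^\circ[\alpha_\ell]$ in $B_n$. Both $w$ and $w^\circ$ are trivial, and $\alpha_\ell$ ends at $0$. So, by Lemma~\ref{lem:free}, \emph{the path $\alpha_\ell$ is empty}.

A \emph{state} specifies how many steps of each ladder have been taken, subject to one condition: for $1\le t<\ell$, the steps taken in $\Lambda_t$ and those taken in $\Lambda_{t+1}$ use the same initial part of their common rail $\alpha_t$. The \emph{word} of the state is $X^{(1)}\cdots X^{(\ell)}$, where $X^{(t)}$ is the word reached in $\Lambda_t$. In the \emph{initial} state no step has been taken, and the word is $w^\circ$. In the \emph{final} state all steps have been taken, and the word is $w$.

\begin{lemma}\label{lem:short}
The word of every state has length at most $\ell+2(d-1)$.
\end{lemma}

\begin{proof}
If $s_t$ is a crossing of the moving strand, then $|X^{(t)}|\le1$. Let $g_t$ be the vertex of $\Gamma$ reached on $\alpha_t$ in the given state. If $s_t$ is a background crossing of index $i$, then $X^{(t)}=W(g_{t-1},g_t)$. Call such a $t$ a \emph{departure} if $g_{t-1}=i$, and an \emph{arrival} if $g_t=i$. By \eqref{eq:cost}, the length of the word is at most $\ell$ plus the number of departures plus the number of arrivals.

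The background crossings of one layer are consecutive letters of $w$. They involve disjoint pairs of strands, so their indices differ pairwise by at least $2$. If $|j-i|\ge2$, the only vertex with a coordinate equal to $i$ in the graph of a crossing of index $j$ is $(i,i)$. Hence, after an arrival at a crossing of index $i$, the gap remains $i$ at all later background crossings of the layer, and none of them is an arrival. Likewise, before a departure at a crossing of index $i$, the gap equals $i$ at all earlier background crossings of the layer, and none of them is a departure.

So each layer has at most one arrival and at most one departure. The first layer has neither, because the paths $\alpha_t$ are empty until the moving strand makes its first crossing.
\end{proof}

\begin{lemma}\label{lem:advance}
Every state other than the final one can be advanced to a state in which more steps have been taken, in such a way that the words $X$ and $X'$ of the two states satisfy $X\sim_{|X|+2}X'$.
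\end{lemma}

\begin{proof}
Consider the first ladder $\Lambda_t$ that has a step left. Its left rail has been used up, either because $t=1$ and $\alpha_0$ is empty, or because $\Lambda_{t-1}$ is finished. So its next step is of kind (S1).

Now let $r$ be the largest index such that the next step of $\Lambda_r$ exists and is of kind (S1), say $(\varnothing,e_r)$. Then $e_r$ is the first unused edge of $\alpha_r$. Since $\alpha_\ell$ is empty, $r<\ell$. The ladder $\Lambda_{r+1}$ has not used up its left rail, so it has a next step. By the choice of $r$ this step has an edge as its first entry, and that edge must be $e_r$. If its second entry is also an edge, we repeat the argument with $\Lambda_{r+2}$, and so on. As $\alpha_\ell$ is empty, we find $q$ with $r<q\le\ell$ such that the next steps of $\Lambda_r,\dots,\Lambda_q$ are
\[
(\varnothing,e_r),\ (e_r,e_{r+1}),\ \dots,\ (e_{q-2},e_{q-1}),\ (e_{q-1},\varnothing).
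\]
Taking all these steps gives a new state.

To pass from the old word to the new one, apply (S1) to the factor $X^{(r)}$. This updates that factor and leaves the letter $[e_r]^{-1}$ on its right. By (S2), the spare letter travels through $X^{(r+1)},\dots,X^{(q-1)}$, updating each of them, and by (S3) it is absorbed into $X^{(q)}$. At most one insertion is made in the whole process.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$; for $n=1$, or for the empty word, there is nothing to prove. Put $\ell=|w|$ and $d=d(w)$, and arrange $w$ as above by commutations. The ladders are finite, so repeated use of Lemma~\ref{lem:advance} leads from the initial state to the final state. Together with Lemma~\ref{lem:short}, this gives $w^\circ\sim_{\ell+2d}w$.

The word $w^\circ$ is a trivial word on the last $n-1$ strands, of length at most $\ell$ and depth at most $d$. By induction $w^\circ\sim_{\ell+2d}1$. Since moves are reversible, $w\sim_{\ell+2d}1$.
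\end{proof}

\subsection{Consequences}

\begin{theorem}\label{thm:equal}
If two words $w$ and $w'$, on any number of strands, represent the same braid, then they are connected through words of length at most $3|w|+4|w'|$. In particular, a word of length $\ell$ can be carried to any minimal word for the same braid through words of length at most $7\ell$.
\end{theorem}

\begin{proof}
Insertions turn $w$ into $w'\cdot w'^{-1}w$. Now untangle the trivial subword $w'^{-1}w$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[Vernitski's examples]
The band braid $V_m$ of \cite{Vernitski} has $16m^2$ crossings. It consists of $12$ successive rounds of crossings of bands, each of depth $2m-1$. By Theorem~\ref{thm:main}, fewer than $48m$ extra crossings untangle it.

For the four-strand family of \cite{Vernitski}, two extra crossings suffice. That family is untangled there without lengthening once the replacements $\sigma_i^{\varepsilon}\sigma_j^{m}\sigma_i^{-\varepsilon}\leftrightarrow\sigma_j^{-\varepsilon}\sigma_i^{m}\sigma_j^{\varepsilon}$, with $|i-j|=1$, are allowed. To perform one, insert $\sigma_j^{-\varepsilon}\sigma_j^{\varepsilon}$ in front, move $\sigma_j^{\varepsilon}\sigma_i^{\varepsilon}$ to the right by $|m|$ braid moves, and delete $\sigma_i^{\varepsilon}\sigma_i^{-\varepsilon}$.
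\end{remark}

\section{A linear barrier on seventeen strands}\label{sec:barrier}

This section establishes our third contribution. The last remark might suggest that, on a fixed number of strands, boundedly many extra crossings are enough to simplify any word. They are not.

\begin{theorem}\label{thm:barrier}
Let $n\ge17$ and $N\ge17$.
\begin{enumerate}
\item[\textup{(i)}] There are minimal words $U$ and $V$ for the same element of $B_n$, of length at most $2600N$, such that every sequence of moves from $U$ to $V$ contains a word of length at least $|U|+N/100$.
\item[\textup{(ii)}] There is a non-minimal word $Z$ on $n$ strands, of length at most $2600N+1$, such that every sequence of moves from $Z$ to a shorter word contains a word of length at least $|Z|+N/100-2$.
\end{enumerate}
\end{theorem}

\paragraph{Outline of the proof.}
We work with five strands that carry weights, and at the end replace each strand by a band of parallel strands. Bands were used as weights in a similar way by Paterson and Razborov \cite{PatersonRazborov}. Our five-strand braid has a left-right symmetry. We show that every word for it in which the middle strand crosses its two neighbours equally often is expensive. So the cheapest words are lopsided, and any route from one of them to its symmetric image passes through an expensive word.

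\subsection{A weighted braid on five strands}

Strands are named by their initial positions. For a word or a braid $w$, notation such as $w|_{134}$ means that all strands except those listed are deleted. Let $c_{ij}=c_{ij}(w)$ be the number of crossings of the strands $i$ and $j$ in a word $w$. For a word on five strands put
\[
(m_1,\dots,m_5)=(2,3,7,3,2),\qquad \|w\|=\sum_{i<j}m_im_jc_{ij}.
\]
Explicitly,
\begin{equation}\label{eq:weight}
\|w\|=6(c_{12}+c_{45})+14(c_{13}+c_{35})+21(c_{23}+c_{34})+9c_{24}+6(c_{14}+c_{25})+4c_{15}.
\end{equation}

Let $M=100N$, let $D=(\sigma_2\sigma_3\sigma_2)^2$ be the full twist of the strands $2,3,4$, and consider the pure braid
\[
\beta=D^{N}\sigma_1^{2M}\sigma_4^{2M}D^{-N}\in B_5 .
\]
The \emph{flip} $\sigma_i\mapsto\sigma_{5-i}$ fixes $\beta$, preserves $\|\cdot\|$ and exchanges $c_{23}$ with $c_{34}$. Let $\mu$ be the least value of $\|w\|$ over all words $w$ for $\beta$.

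\begin{lemma}\label{lem:cheap}
We have $\mu\le24M+200N=2600N$.
\end{lemma}

\begin{proof}
Put $A=\sigma_2\sigma_3^2\sigma_2$ and $B=\sigma_4\sigma_3^2\sigma_4$. Both commute with $\sigma_3$. We have $D=A\sigma_3^2$, while $B\sigma_3^2$ is the full twist of the strands $3,4,5$ and so commutes with $\sigma_4$. Therefore
\[
\beta=A^N\sigma_1^{2M}\,\sigma_3^{2N}\sigma_4^{2M}\sigma_3^{-2N}A^{-N}
=A^N\sigma_1^{2M}B^{-N}\sigma_4^{2M}B^{N}A^{-N}.
\]
In the last word $c_{12}=2M$, $c_{45}=2M+4N$ and $c_{23}=c_{24}=c_{35}=4N$, and there are no other crossings. Now use \eqref{eq:weight}.
\end{proof}

\begin{proposition}\label{prop:balanced}
If a word $w$ for $\beta$ has $c_{23}=c_{34}$, then $\|w\|\ge24M+204N-24$.
\end{proposition}

The proof needs two lemmas, each saying that a word is forced to pass through a certain position. In the rest of this section $a$ and $b$ are the two generators of $B_3$, and $\Delta=aba$.

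\subsection{Two forced positions}

\begin{lemma}\label{lem:tree}
Let $h_0,\dots,h_m$ be elements of $B_3$, each obtained from the preceding one by right multiplication by $a^{\pm1}$, by $b^{\pm1}$ or by a power of $\Delta^2$, possibly trivial. Suppose that $h_0$ is a negative power of $b$, and that $h_m$ is either a negative power of $a$ or of the form $ba^kb^{-l}$ with $k,l\ge1$. Then some $h_j$ is a power of $\Delta$.
\end{lemma}

\begin{proof}
The group $B_3/\langle\Delta^2\rangle$ is the free product $\langle x\mid x^2\rangle*\langle y\mid y^3\rangle$, where $x$ and $y$ are the images of $\Delta$ and $ab$. In this group $a=y^{-1}x$ and $b=xy^{-1}$. The Bass--Serre tree of the free product has the cosets $h\langle x\rangle$ and $h\langle y\rangle$ as its vertices. The vertex $\langle x\rangle$ cuts it into two halves, containing the cosets whose normal forms begin with $y^{\pm1}$ and with $xy^{\pm1}$ respectively. For $k,l\ge1$ we have the normal forms
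\[
b^{-k}=(yx)^k,\qquad a^{-k}=(xy)^k,\qquad ba^kb^{-l}=xyx\,(y^{-1}x)^{k-1}(yx)^l .
\]
So $h_0\langle x\rangle$ and $h_m\langle x\rangle$ lie in different halves. Two consecutive vertices $h_j\langle x\rangle$ are equal or have a common neighbour, which is a coset of $\langle y\rangle$. Hence one of the vertices $h_j\langle x\rangle$ is $\langle x\rangle$.
\end{proof}

A \emph{syllable} is a word in a single generator and its inverse.

\begin{lemma}\label{lem:twist}
Let $v$ be a word for $D^N\sigma_1^{2M}D^{-N}\in B_4$ which is a product of fewer than $M-2$ syllables. Then some prefix $p$ of $v$ satisfies
\[
p|_{234}=\Delta^{2N}b^{-2N}\,p|_{134}\qquad\text{in }B_3 .
\]
\end{lemma}

\begin{proof}
Let $B_4$ act on the left on isotopy classes of curves and arcs in the plane punctured at four points of the real axis. Let $C_i$ be the round curve enclosing the punctures $i$ and $i+1$, and put $\gamma=D^N(C_1)$. The word $v$ acts as $T^M$, where $T$ is the Dehn twist about $\gamma$.

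We use the standard twisting numbers about $\gamma$; see \cite[\S2.4]{MasurMinsky}. Fix a complete hyperbolic metric of finite area, and represent arcs by geodesics. The cover corresponding to $\gamma$ compactifies to an annulus $(\mathbb R/\mathbb Z)\times[0,1]$. An arc that crosses $\gamma$ essentially has a lift joining the two boundary circles. The \emph{twisting} of such a lift is the total change of the first coordinate along it. Two lifts with disjoint interiors have twistings differing by at most $1$. The lift of $T^M$ changes twisting by at least $M-2$ in absolute value: it twists $M$ times about the core, and the twists about the other lifts of $\gamma$ move each endpoint by less than a full turn.

Let $R$ be the family of the eight disjoint vertical rays going up and down from the punctures. Let $r$ be the number of syllables of $v$, let $p_j$ be the product of the first $j$ syllables, and let $\sigma_{i_j}$ be the generator of the $j$-th syllable. We claim that $p_{j-1}(C_{i_j})=\gamma$ for some $j$.

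Suppose not. The generator $\sigma_i$ fixes the four rays from the punctures other than $i$ and $i+1$. These rays form two vertical lines, and $C_i$ is the only curve enclosing two punctures that is disjoint from them. So, for each $j$, the families $p_{j-1}(R)$ and $p_j(R)$ share an arc that crosses $\gamma$ essentially. Choose a lift $\xi_j$ of this arc joining the boundary circles. Both $\xi_j$ and $\xi_{j+1}$ come from the disjoint family $p_j(R)$, so the twistings of $\xi_1$ and $\xi_r$ differ by at most $r-1$. Both $\xi_r$ and the image of $\xi_1$ under the lift of $T^M$ come from $p_r(R)=T^M(R)$. Hence $M-2\le r$, contrary to the hypothesis. This proves the claim.

We thus have a prefix $p$ and an index $i$ such that $h=D^{-N}p$ takes $C_i$ to $C_1$. Equivalently, $\sigma_1h=h\sigma_i$. Then the strands $1$ and $2$ of $h$ are the two edges of a band disjoint from the other strands \cite{FennRolfsenZhu}, so deleting either of them gives the same braid: $h|_{234}=h|_{134}$. The braid $D$ is pure, with $D|_{234}=\Delta^2$ and $D|_{134}=b^2$. Therefore $\Delta^{-2N}p|_{234}=b^{-2N}p|_{134}$.
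\end{proof}

\subsection{Proof of Proposition~\ref{prop:balanced}}

Write $c=c_{23}=c_{34}$. We may assume that $\|w\|<24M+204N$. Let $w_t$ be the prefix of $w$ of length $t$, and let $\lambda_{ij}(t)$ be the sum of the signs of the crossings of the strands $i$ and $j$ in $w_t$. This number depends only on the braid represented by $w_t$, and $c_{ij}$ is the total variation of $\lambda_{ij}$. At the end of $w$ we have $\lambda_{12}=\lambda_{45}=2M$, and all other $\lambda_{ij}$ vanish. Hence $c_{12},c_{45}\ge2M$, and
\begin{equation}\label{eq:return}
c_{ij}\ge2|\lambda_{ij}(t)|\qquad\text{for all $t$ and all pairs other than $12$ and $45$.}
\end{equation}

\paragraph{Step 1: two special times.}
By \eqref{eq:weight}, fewer than $34N$ letters of $w|_{1234}$ are crossings of pairs other than $12$. The stretches between these letters are syllables. So $w|_{1234}$ is a product of at most $68N+1<M-2$ syllables. Lemma~\ref{lem:twist} and its image under the flip give times $t_1$ and $t_2$ with
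\begin{equation}\label{eq:times}
w_{t_1}|_{234}=\Delta^{2N}b^{-2N}\,w_{t_1}|_{134},\qquad
w_{t_2}|_{234}=\Delta^{2N}a^{-2N}\,w_{t_2}|_{235}.
\end{equation}
Comparing signed numbers of crossings, we get
\begin{equation}\label{eq:linking}
\begin{aligned}
\lambda_{23}(t_1)-\lambda_{13}(t_1)&=\lambda_{24}(t_1)-\lambda_{14}(t_1)=2N,\\
\lambda_{34}(t_2)-\lambda_{35}(t_2)&=\lambda_{24}(t_2)-\lambda_{25}(t_2)=2N .
\end{aligned}
\end{equation}
By \eqref{eq:return}, it follows that
\begin{equation}\label{eq:four}
c+c_{13}\ge4N,\qquad c+c_{35}\ge4N,\qquad c_{24}+c_{14}\ge4N,\qquad c_{24}+c_{25}\ge4N .
\end{equation}

\paragraph{Step 2: the outer pairs.}
We have $\beta|_{123}=b^{2N}a^{2M}b^{-2N}$. So the elements $b^{1-2N}w_t|_{123}$ run from $b^{1-2N}$ to $ba^{2M}b^{-2N}$. By Lemma~\ref{lem:tree}, $w_t|_{123}=b^{2N-1}\Delta^k$ for some $t$ and $k$. At that time $\lambda_{12}=k$ and $\lambda_{23}=2N-1+k$. Hence
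\[
c_{12}\ge|k|+|2M-k|\ge2M-2k,\qquad c\ge4N-2+2k .
\]
Adding these, and then applying the flip, we obtain
\begin{equation}\label{eq:outer}
c+c_{12}\ge2M+4N-2,\qquad c+c_{45}\ge2M+4N-2 .
\end{equation}
Substituting \eqref{eq:outer} and the first two inequalities of \eqref{eq:four} into \eqref{eq:weight} gives
\[
\|w\|\ge24M+160N-24+S,\qquad\text{where }S=2c+9c_{24}+6c_{14}+6c_{25}.
\]
It remains to prove that $S\ge44N$.

\paragraph{Step 3: three alternatives.}
Form one sequence of elements of $B_3$ from the following three parts:
\begin{itemize}
\item $b^{-2N}w_t|_{134}$, as $t$ runs from $0$ to $t_1$;
\item $w_t|_{234}$, as $t$ runs from $t_1$ to $t_2$, forwards or backwards;
\item $a^{-2N}w_t|_{235}$, as $t$ runs from $t_2$ back to $0$.
\end{itemize}
By \eqref{eq:times}, consecutive parts meet up to a power of the central element $\Delta^2$. The sequence runs from $b^{-2N}$ to $a^{-2N}$, so by Lemma~\ref{lem:tree} it contains a power of $\Delta$.

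If this happens in the first part, then $w_t|_{134}=b^{2N}\Delta^k$ for some $t$ and $k$. So $\lambda_{34}(t)-\lambda_{14}(t)=2N$, and $c+c_{14}\ge4N$ by \eqref{eq:return}. With \eqref{eq:four}, this gives
\[
S\ge2(c+c_{14})+4(c_{24}+c_{14})+5(c_{24}+c_{25})\ge44N .
\]
If it happens in the third part, then $c+c_{25}\ge4N$ in the same way, and the symmetric estimate applies.

If it happens in the second part, then $\lambda_{24}(t)=\lambda_{23}(t)$ at some time $t$ between $t_1$ and $t_2$. Since $\lambda_{24}$ begins and ends at $0$, \eqref{eq:linking} and \eqref{eq:return} give
\begin{align*}
c_{24}&\ge2\lambda_{24}(t_1)+2\lambda_{24}(t_2)-2\lambda_{24}(t)\\
&=8N+2\lambda_{14}(t_1)+2\lambda_{25}(t_2)-2\lambda_{23}(t)\ \ge\ 8N-c_{14}-c_{25}-c .
\end{align*}
With \eqref{eq:four}, this gives
\[
S\ge2(c+c_{24}+c_{14}+c_{25})+3(c_{24}+c_{14})+4(c_{24}+c_{25})\ge44N .
\]
This completes the proof of Proposition~\ref{prop:balanced}. \qed

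\subsection{Proof of Theorem~\ref{thm:barrier}}

Given a word $w$ on five strands, replace the strand $i$ by a band of $m_i$ parallel strands, and add $n-17$ straight strands on the right. A crossing of the strands $i$ and $j$ becomes $m_im_j$ crossings, so the resulting word $\widehat w$ has length $\|w\|$. All words for $\beta$ give words for the same braid $\widehat\beta\in B_n$.

Following \cite{Vernitski}, call a choice of one strand from each band a \emph{transversal}. There are $2\cdot3\cdot7\cdot3\cdot2=252$ transversals. Let $X$ be any word for $\widehat\beta$. For every transversal $\tau$, the word $X|_\tau$ represents $\beta$. A crossing between the bands $i$ and $j$ survives in a fraction $1/(m_im_j)$ of the transversals, and there it has weight $m_im_j$. Hence
\begin{equation}\label{eq:average}
|X|\ \ge\ \frac1{252}\sum_\tau\bigl\|X|_\tau\bigr\|\ \ge\ \mu .
\end{equation}

\begin{proof}[Proof of part \textup{(i)}]
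Choose a word $w$ for $\beta$ with $\|w\|=\mu$, let $w'$ be its flip, and put $U=\widehat w$ and $V=\widehat{w'}$. These words have length $\mu\le2600N$, and they are minimal by \eqref{eq:average}.

Fix a transversal $\tau$, and follow the number $c_{23}(X|_\tau)-c_{34}(X|_\tau)$ as $X$ runs through a sequence of moves from $U$ to $V$. This number is even, because $\beta$ is pure. Commutations and braid moves do not change it, and an insertion or a deletion changes it by at most $2$. Its final value is the negative of its initial value. So it vanishes for some word $X$ of the sequence.

For this word, Proposition~\ref{prop:balanced} and Lemma~\ref{lem:cheap} give $\|X|_\tau\|\ge\mu+4N-24$. Every other term of the sum in \eqref{eq:average} is at least $\mu$. As $N\ge17$,
\[
|X|\ \ge\ \mu+\frac{4N-24}{252}\ \ge\ |U|+\frac N{100}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
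Let $\Omega$ be the set of minimal words that can be reached from $U$ through words of length less than $\mu+N/100$. By part~(i), $V\notin\Omega$. Choose a word of $\Omega$ whose common prefix $P$ with $V$ is as long as possible. Write this word as $PU'$, and write $V=PsV'$, where $s$ is a letter.

Put $Z=s^{-1}U'$, so that $|Z|\le\mu+1$. This word represents the same braid as the minimal word $V'$, and $|V'|=|Z|-2$. So $Z$ is not minimal.

Suppose that $Z$ can be carried to a shorter word $Z'$ through words of length less than $|Z|+N/100-2$. Moves preserve the parity of the length, so $|Z'|=|V'|$. One insertion turns $PU'$ into $PsZ$, which has length $\mu+2$. From there we reach the minimal word $PsZ'$ through words of length less than $\mu+N/100$. Thus $PsZ'\in\Omega$, contrary to the choice of $P$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $n\ge17$. For every finite set of relations of $B_n$ and every $k$, there is a non-minimal word that cannot be shortened by applying these relations to subwords while adding at most $k$ crossings.
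\end{corollary}

\begin{proof}
There is a constant $k'$ such that each of the finitely many relations can be carried out by moves with at most $k'$ extra crossings. Apply Theorem~\ref{thm:barrier}(ii) with $N/100-2>k+k'$.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

Words in a Coxeter group never need to be lengthened. Braid words do, and we have determined by how much, up to absolute constants (Table~\ref{tab:summary}). For $n\ge17$, the failure of the theorems of Tits and Matsumoto is linear in the length, so no finite presentation repairs it. On the other hand, it never exceeds a fixed factor, however many strands there are.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Task, for words of length at most $\ell$ & Length that suffices & Length that can be needed\\
\hline
untangling a trivial word & $3\ell$ & more than $\ell$, in $B_4$ \cite{Vernitski}\\
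shortening a non-minimal word & $7\ell$ & $(1+10^{-6})\ell$, in $B_{17}$\\
connecting two minimal words & $7\ell$ & $(1+10^{-6})\ell$, in $B_{17}$\\
\hline
\end{tabular}
\caption{The upper bounds hold on any number of strands. The lower bounds hold for infinitely many $\ell$.}
\label{tab:summary}
\end{table}

We have not settled the following questions.
\begin{enumerate}
\item What are the best constants in Theorems~\ref{thm:main} and~\ref{thm:equal}? What is the least number of strands on which a linear barrier as in Theorem~\ref{thm:barrier} occurs?
\item The words of Theorem~\ref{thm:barrier} are not trivial. For fixed $n$, is the number of extra crossings needed to untangle a \emph{trivial} word bounded?
\item Our sweep may take exponentially many moves, whereas quadratically many are sometimes necessary \cite{HassKalkaNowik}. Can every trivial word be untangled by polynomially many moves through words of length at most $C\ell$, with both bounds independent of $n$?
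\item Can every diagram of the unknot with $c$ crossings be untangled through diagrams with $O(c)$ crossings? Our method does not decide this. It relies on deleting strands, and on Lemma~\ref{lem:lift}, for which we have no counterpart at a maximum or a minimum of a diagram.
\end{enumerate}

\section{AI Declaration}

This article, including its proofs, was produced by Claude, an AI system, taking \cite{Vernitski} as its starting point.

\end{document}
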